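\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Cyclic Resultants and Subset Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hillar's description of the polynomials that
share a sequence of nonzero cyclic resultants $r_m$. The quotients
$r_{2m}/r_m$ are the power sums of the subset products of the roots,
scaled by the leading coefficient, and so they determine the list of these
products. Once the list is sorted, its second entry divided by its first
is a root or the inverse of a root. The same argument proves the real
version of the theorem, and for polynomials of degree at most $d$ it uses
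no resultant beyond $r_{2^{d+1}}$.
\end{abstract}

\maketitle

\section{Introduction}

For a nonzero polynomial $f=a\prod_{i=1}^d(x-\alpha_i)\in\mathbb C[x]$,
the \textit{cyclic resultants} of $f$ are the numbers
\begin{equation}\label{rm}
r_m(f)=\operatorname{Res}(f,x^m-1)=a^m\prod_{i=1}^d(\alpha_i^m-1),
\qquad m\geq 1.
\end{equation}
They are all nonzero exactly when $f$ vanishes at no root of unity.
Hillar \cite[Theorem 1.1]{hillar} found out how much of such a polynomial
can be recovered from them, and the purpose of this note is to give a
simple proof of his theorem.

\begin{theorem}[Hillar]\label{main}
Suppose that $f,g\in\mathbb C[x]$ vanish at no root of unity. Then
$r_m(f)=r_m(g)$ for all $m\geq1$ if and only if
\begin{equation*}
\begin{split}
f(x)&=(-1)^{l_2-l_1}x^{l_1}v(x)u(x^{-1})x^{\deg(u)},\\
g(x)&=x^{l_2}v(x)u(x)
\end{split}
\end{equation*}
for some $u,v\in\mathbb C[x]$ and integers $l_1,l_2\geq0$ satisfying
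$u(0)\neq0$ and $\deg(u)\equiv l_2-l_1\pmod 2$.
\end{theorem}

Thus the resultants determine the nonzero roots, with multiplicity, except
that they cannot tell a root from its inverse.

\begin{example}\label{ex}
Both $f=(x-2)(3x-1)$ and $g=x(x-2)(x-3)$ have $r_m=(2^m-1)(1-3^m)$.
Here $v=x-2$, $u=x-3$, $l_1=0$ and $l_2=1$. \qed
\end{example}

In applications one often knows only $|r_m|$. This number counts the
points fixed by the $m$-th iterate of an ergodic toral endomorphism with
characteristic polynomial $f$, for instance. The corresponding result
\cite[Theorem 1.8]{hillar} will cost us only a few more lines.

\begin{theorem}[Hillar]\label{real}
Suppose that $f,g\in\mathbb R[x]$ vanish at no root of unity and that
$|r_m(f)|=|r_m(g)|$ for all $m\geq1$. Then
\[
f(x)=\pm x^{l_1}v(x)u(x^{-1})x^{\deg(u)},\qquad g(x)=x^{l_2}v(x)u(x)
\]
for some $u,v\in\mathbb C[x]$ with $u(0)\neq0$ and integers
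$l_1,l_2\geq0$.
\end{theorem}

Fried \cite{fried} had earlier treated real reciprocal polynomials, and
Hillar's proof extends his method. It shows that
$\exp(-\sum r_mz^m/m)$ is rational, factors the divisor of this function
in a group algebra, and establishes, in five lemmas, a unique
factorization theorem for binomials in that algebra. B\'ezivin
\cite{bezivin} later published an alternative elementary proof of Theorem
\ref{main} in a four-page note. (We have seen only its abstract, so our
comparison is with \cite{hillar}, and we cannot exclude an overlap of
ideas with \cite{bezivin}.) Braunling \cite{braunling} proved Theorem
\ref{real} analytically for polynomials with no roots on the unit circle.

Our simplification is to expand $r_{2m}/r_m$ in place of $r_m$. All the
signs in this expansion are positive, so it describes an ordinary list of
numbers, and a root can be read off from two entries of the list. We need
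no generating function, no group algebra, and no factorization theorem.
The only tools are Newton's identities and the fact that a finitely
generated abelian group is free modulo its torsion.

The individual ingredients have earlier sources. The products
$\prod(1+\alpha_i^m)$ were studied alongside $\prod(1-\alpha_i^m)$ by
Pierce \cite{pierce}. Grading the group generated by the roots and looking
at the lowest terms is an idea from \cite{fried,hillar}. That the two
smallest subset sums of a list of real numbers differ by one of those
numbers, up to sign, is folklore; Ciprietti and Glaudo \cite{cg} study
reconstruction from subset sums in arbitrary abelian groups.

Section \ref{subset} shows how to find a root from the subset products,
and Section \ref{power} shows how to find the subset products from the
resultants. The two theorems are deduced in Section \ref{proofs}. In
Section \ref{finite}, we record how many resultants were used.

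\section{Subset Products}\label{subset}

Given $f=a\prod_{i=1}^d(x-\alpha_i)\neq0$, let $P(f)$ be the multiset of
the $2^d$ numbers
\[
a\prod_{i\in S}\alpha_i,\qquad S\subseteq\{1,\ldots,d\}.
\]
In particular, $P(a)=\{a\}$ for a constant $a$.

\begin{lemma}\label{sort}
Suppose that $f$ and $g$ vanish neither at $0$ nor at a root of unity, and
that $P(f)=P(g)$. Then either $f$ and $g$ are the same constant, or there
are roots $\alpha$ of $f$ and $\beta$ of $g$ with $\alpha=\beta^{\pm1}$.
\end{lemma}

\begin{proof}
Counting elements shows that $f$ and $g$ have the same degree $d$. If
$d=0$, then $f=g$, so let $d\geq1$. The roots and leading coefficients of
$f$ and $g$ generate a finitely generated subgroup $G$ of
$\mathbb C^\times$. Hence there is a homomorphism $w:G\to\mathbb Z^n$
whose kernel consists of roots of unity. Order $\mathbb Z^n$
lexicographically, and call $w(z)$ the \textit{weight} of $z$. List the
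multiset $P(f)=P(g)$ by increasing weight, breaking ties arbitrarily, and
let $p$ and $q$ be its first two entries.

Every root $\alpha_i$ of $f$ has nonzero weight. Let $\gamma_i$ be
whichever of $\alpha_i,\alpha_i^{-1}$ has positive weight, and put
$S_0=\{i:w(\alpha_i)<0\}$ and $c=a\prod_{i\in S_0}\alpha_i$. Writing $T$
for the symmetric difference of $S$ and $S_0$, we see that $P(f)$ consists
of the numbers
\[
c\prod_{i\in T}\gamma_i,\qquad T\subseteq\{1,\ldots,d\}.
\]
Enlarging $T$ strictly increases the weight. So $p$ comes from the empty
set and $q$ from a one-element set, which means that
$q/p=\gamma_i=\alpha_i^{\pm1}$ for some $i$. The same reasoning applies to
$g$, with the same $p$ and $q$, and gives $q/p=\beta^{\pm1}$ for a root
$\beta$ of $g$.
\end{proof}

\section{Cyclic Resultants and Power Sums}\label{power}

If $f$ vanishes at no root of unity, then \eqref{rm} gives
\begin{equation}\label{double}
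\frac{r_{2m}(f)}{r_m(f)}=a^m\prod_{i=1}^d(1+\alpha_i^m)
=\sum_{p\in P(f)}p^m.
\end{equation}
For the polynomial $f$ of Example \ref{ex}, this quotient is
$1+2^m+3^m+6^m$, and $P(f)=\{1,2,3,6\}$.

\begin{lemma}\label{newton}
Suppose that $f$ and $g$ have degree at most $d$ and vanish neither at $0$
nor at a root of unity. If $r_{2m}(f)/r_m(f)=r_{2m}(g)/r_m(g)$ for
$1\leq m\leq 2^d$, then $P(f)=P(g)$.
\end{lemma}

\begin{proof}
Pad $P(f)$ and $P(g)$ with zeros until each has $2^d$ elements. By
\eqref{double}, their first $2^d$ power sums agree. By Newton's
identities, so do their elementary symmetric functions, and hence the
padded multisets are equal. Neither $P(f)$ nor $P(g)$ contains $0$, so
$P(f)=P(g)$.
\end{proof}

\section{Proofs of the Characterization Theorems}\label{proofs}

By \eqref{rm}, each $r_m$ is multiplicative, and $r_m(x)=-1$. For a
polynomial $u=b\prod_j(x-\beta_j)$ with $u(0)\neq0$, put
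\[
u^*(x)=(-x)^{\deg(u)}u(x^{-1})=b\prod_j(\beta_jx-1).
\]
Since $r_m(\beta x-1)=1-\beta^m=-r_m(x-\beta)$ for $\beta\neq0$, we have
\begin{equation}\label{star}
r_m(u^*)=(-1)^{\deg(u)}r_m(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
In this notation, the condition in the theorem is that
\[
f=x^{l_1}vu^*,\qquad g=x^{l_2}vu,\qquad (-1)^{l_1+l_2+\deg(u)}=1.
\]
It implies $r_m(f)=r_m(g)$, by \eqref{star}.

For the converse, let $l_1$ and $l_2$ be the orders of vanishing of $f$
and $g$ at $0$. Among all factorizations
\begin{equation}\label{factor}
f=x^{l_1}vu^*f_1,\qquad g=x^{l_2}vug_1
\end{equation}
in which $g_1$ is monic and none of $u,v,f_1,g_1$ vanishes at $0$, choose
one with $\deg(g_1)$ least. (One such factorization has $u=1$ and $v$
equal to the leading coefficient of $g$.) Let $\beta$ be any root of
$g_1$. Then $f_1(\beta)\neq0$, since otherwise we could move $x-\beta$
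from $f_1$ and $g_1$ into $v$. Also $f_1(\beta^{-1})\neq0$, since
otherwise we could move $x-\beta$ from $g_1$ into $u$, and $\beta x-1$
from $f_1$ into $u^*$.

Cancelling the nonzero number $r_m(vu)$ from $r_m(f)=r_m(g)$ leaves
\begin{equation}\label{rest}
r_m(f_1)=\epsilon\, r_m(g_1),\qquad \epsilon=(-1)^{l_1+l_2+\deg(u)}.
\end{equation}
The sign $\epsilon$ drops out of the quotients $r_{2m}/r_m$, so
$P(f_1)=P(g_1)$ by Lemma \ref{newton}. We have just excluded the second
alternative of Lemma \ref{sort}, and therefore $f_1$ and $g_1$ are the
same constant. As $g_1$ is monic, $f_1=g_1=1$. Finally, \eqref{rest} with
$m=1$ gives $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Choose the factorization \eqref{factor} as before. The resultants of $f$
and $g$ are real, so $r_m(f)^2=r_m(g)^2$, and cancelling $r_m(vu)^2$ gives
$r_m(f_1^2)=r_m(g_1^2)$. Squaring a polynomial introduces no new roots.
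Lemmas \ref{newton} and \ref{sort} therefore show that $f_1^2$ and $g_1^2$
are the same constant, whence $g_1=1$ and $f_1=\pm1$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} is unchanged if $\mathbb C$ is replaced by
another algebraically closed field of characteristic zero. The
characteristic is needed to solve Newton's identities and to distinguish
$1$ from $-1$.
\end{remark}

\section{Reconstruction from Finitely Many Resultants}\label{finite}

Hillar and Levine \cite[Theorem 1.1]{hl} showed that
$r_1,\ldots,r_{2^{d+1}}$ determine a generic monic polynomial of degree
$d$. The proof above shows that these resultants determine all the others,
even for polynomials that are neither generic nor monic, and that those of
odd index greater than $2^d$ can be omitted.

\begin{corollary}
Suppose that $f,g\in\mathbb C[x]$ have degree at most $d$ and vanish at no
root of unity. If $r_m(f)=r_m(g)$ and $r_{2m}(f)=r_{2m}(g)$ for
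$1\leq m\leq2^d$, then $f$ and $g$ are related as in Theorem \ref{main},
and so all their cyclic resultants agree.
\end{corollary}

\begin{proof}
The polynomials $f_1$ and $g_1$ in \eqref{factor} have degree at most $d$,
so the proof of Theorem \ref{main} uses \eqref{rest} only at the indices
listed.
\end{proof}

\end{document}
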